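# What a Gaussian limit is worth: sharp rates for uniform mean estimation under an unknown law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendelson and Zinn showed that if the Gaussian process indexed by a class $F\subset L_2(P)$ is bounded, then a modified empirical process approximates the means of $F$ uniformly at rate $n^{-1/2}$. Their modification depends on $P$. We determine what is possible when $P$ is unknown. If $P$ has a bounded density, the optimal rate is exactly $(n\log n)^{-1/4}$. For classes of sets it is exactly $(n\log n)^{-1/3}$. On a sample space with $d$ points, the optimal loss relative to the Gaussian rate is $\min(\sqrt n,d^{1/6})$, up to powers of $\log d$. For random vectors in $\mathbb R^d$ with identity covariance, the Gaussian rate becomes achievable in every norm only at sample size $d^{1-o(1)}$.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent with law $P$ on $\Omega$, and let $F$ be a countable class of measurable functions. Let $Z_P$ be the centred Gaussian process with $\mathbb E Z_P(f)Z_P(g)=P(fg)$. Put
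$$w(P)=\mathbb E\sup_{f\in F}|Z_P(f)|,\qquad \sigma(P)=\sup_{f\in F}\|f\|_{L_2(P)}\le 2w(P),$$
with $w(P)=\infty$ if $F\not\subset L_2(P)$. An *estimator* is a measurable map $\hat P:\Omega^n\to\mathbb R^F$ that does not depend on $P$. Its error is $\|\hat P-P\|_F=\sup_{f\in F}|\hat Pf-Pf|$. The letters $c,C$ denote positive absolute constants.

The empirical measure $P_n$ can be inconsistent even when $w(P)<\infty$. The stated aim of Mendelson and Zinn [12] was "to find some other empirical estimator for which the existence of the limiting Gaussian would imply convergence". In finite dimensions this is the question of whether a mean can be estimated at the Gaussian rate in an arbitrary norm.

### Previous results

*Procedures that know the $L_2(P)$ geometry.* Mendelson and Zinn obtain error $Cw(P)/\sqrt n$, and a central limit theorem, by truncating the links of a chain built from the $L_2(P)$ distances. Bartl and Mendelson [2, 3] obtain Gaussian rates in uniform mean estimation and regression, given an oracle for these distances up to a constant factor. Such an oracle is available if $P$ has a density bounded above *and below*.

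*Estimators without an oracle.* Radulović and Wegkamp [15, 16] and Giné and Nickl [7] go beyond Donsker classes for smooth densities. For general laws, the bounds of Lugosi and Mendelson [11] (see also [5, 13]) contain a Rademacher average, which $w(P)$ does not control.

*Lower bounds.* For undominated families of product measures on $\{0,1\}^{\mathbb N}$, consistent estimation can be impossible although $w(P)<\infty$. This follows from Cohen, Kontorovich and Weiss [4]; see [6] for a related earlier example. For $\ell_p^d$ and identity covariance, Aden-Ali, Cherapanamjeri, Høgsgaard, Larsen and Zhivotovskiy [1] determined the minimax risk. It equals the Gaussian rate as soon as $n\gtrsim\min(p,\log d)$, and can be larger for smaller $n$.

### New results

Our main theorem assumes neither smoothness nor a lower bound on the density.

**Theorem 1 (bounded densities).** Let $n\ge3$, $2\le K\le n$ and $r=K/(n\log n)$.

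**(a)** For every probability space $(\Omega,\nu)$ and every $F$ there is an estimator such that, for every $P$ with $dP/d\nu\le K$, with probability at least $0.9$,
$$\|\hat P-P\|_F\le C\,w(P)\,r^{1/4}.$$
If the functions in $F$ are bounded by $1$, there is an estimator for which the same holds with the bound $C(1+w(P))\,r^{1/3}$.

**(b)** Both rates are optimal. There is a finite class $F$ on $[0,1]$ such that every estimator has error at least $c\,r^{1/4}$, with probability at least $0.8$, for some $P$ with Lebesgue density at most $K$ and $w(P)\le1$. There is a finite class of indicator functions for which the same holds with $c\,r^{1/3}$.

**(c)** Let $a_n\to0$. There is a countable class of indicators of finite unions of intervals in $[0,1]$ with the following property. For every sequence of estimators there is a single law $P$ such that

- $P$ has a continuous density bounded by $4$;
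- $Z_P$ has bounded, uniformly continuous paths on the class;
- for infinitely many $n$, the error exceeds $a_n(n\log n)^{-1/3}$ with probability at least $3/4$.

Thus a bounded Gaussian limit always yields a polynomial rate when the density is bounded. However, no estimator satisfies the central limit theorem sought in [12], even for sets and continuous densities on $[0,1]$. In (a), the coordinatewise median over $O(\log(1/\delta))$ disjoint subsamples gives confidence $1-\delta$, with $n$ replaced by the size of a subsample.

Next we allow all laws on a finite space. Let $\Gamma(n,d)$ be the infimum of the numbers $\Gamma$ with the following property: for every class on a $d$-point space, some estimator has error at most $\Gamma\, w(P)/\sqrt n$ with probability at least $0.9$, for every $P$.

**Theorem 2 (finite spaces).** For all $n\ge1$ and $d\ge C$,
$$c\min\Big\{\sqrt n,\ \frac{d^{1/6}}{\sqrt{\log d}}\Big\}\le\Gamma(n,d)\le C\min\big\{\sqrt n,\ d^{1/6}\log^{5/2}d\big\}.$$

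Identify the points with the basis vectors of $\mathbb R^d$. Centring the covariance does not increase $w(P)$. So the lower bound shows that the Rademacher term in the general-norm bound of [11] cannot be deleted, however large $n$ is compared with $d$.

Finally, suppose that the centred Gaussian limit is known exactly. Let $g$ be a standard Gaussian vector in $\mathbb R^d$. Let $\Lambda(n,d)$ be the infimum of the numbers $\Lambda$ with the following property: for every norm on $\mathbb R^d$, some estimator of the mean has error at most $\Lambda\,\mathbb E\|g\|/\sqrt n$ with probability at least $0.9$, for every law with identity covariance.

**Theorem 3 (known covariance).** We have $\Lambda(n,d)\le C(1+\sqrt{d/n})$. For each fixed $\alpha\in(0,1)$, uniformly in $n\le d^\alpha$,
$$\Lambda(n,d)\ge d^{(1-\sqrt\alpha)^2/2-o(1)}\qquad(d\to\infty).$$

The threshold for general norms is therefore $d^{1-o(1)}$, compared with $O(\log d)$ for $\ell_p$ norms. The new part of Theorem 3 is the lower bound; its upper bound is a direct adaptation of [2, 12].

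The estimators in Theorems 1 and 2 come from a minimax argument, and we make no claim about computing them. The argument lets us use the $P$-dependent truncation of [12] in the analysis only. We compare $P$ with a second law $P'$ drawn from the posterior, a device also used in [14]. The key observation is that a function selected by the pair $(P,P')$ cannot be strongly correlated with a typical observation. The lower bounds come from error-correcting codes.

### Standard tools

We use the majorizing measure theorem [17] in the following form. If $w(P)<\infty$, then each $f\in F$ can be written as $f=\sum_{s\ge1}\Delta_sf$ in $L_2(P)$, where
$$|\{\Delta_sf:f\in F\}|\le e^{2^{s+1}},\qquad \sup_{f\in F}\sum_{s\ge1}2^{s/2}\|\Delta_sf\|_{L_2(P)}\le Cw(P).\tag{1}$$

For $S\subset[n]$ and independent random signs $\xi_j$, put
$$\operatorname{Rad}_S(H)=\mathbb E_\xi\sup_{h\in H}\Big|\sum_{j\in S}\xi_jh(X_j)\Big|.$$
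This is nondecreasing in $S$. We use symmetrization, comparison of signs with Gaussians, and the contraction principle [9]. In particular, $\operatorname{Rad}_S(\psi\circ H)\le2\operatorname{Rad}_S(H)$ if $\psi$ is $1$-Lipschitz and $\psi(0)=0$.

If $0\le h\le1$, then $\mathbb E\exp\sum_jh(X_j)\le\exp(2nPh)$. Hence
$$\Pr\Big(\sum_{j\le n}h(X_j)>2nPh+u\Big)\le e^{-u}.\tag{2}$$

## 2. The method

Let $\mathcal P$ be a family of laws that have densities with respect to a probability measure $\nu$ and satisfy $w(P)<\infty$. Given a finitely supported prior $\pi$ on $\mathcal P$, draw $P\sim\pi$, then $X=(X_1,\dots,X_n)\sim P^n$, and then a fresh law $P'$ from the posterior given $X$. Write $p,p'$ for the densities of $P,P'$, and put
$$m_k(x_1,\dots,x_k)=\sum_P\pi(P)\prod_{i\le k}p(x_i).$$
The triple $(P,X,P')$ has density
$$\frac{\pi(P)\pi(P')\prod_{i\le n}p(x_i)p'(x_i)}{m_n(x)},\tag{3}$$
which is symmetric in $P$ and $P'$.

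### 2.1 From posterior pairs to estimators

**Lemma 4.** Let $R:\mathcal P\to[0,\infty)$. Suppose that for every finitely supported prior,
$$\Pr\big(\|P-P'\|_F>R(P)+R(P')\big)\le 1/1600.$$
Then some estimator has error at most $2R(P)$ with probability at least $0.9$, for every $P\in\mathcal P$.

*Proof.* Fix a prior. Given $X$, let $t$ be the least number for which $\{R\le t\}$ has posterior mass at least $1/40$. Draw $P''$ from the posterior conditioned on this set. Then $\Pr(R(P)<t)\le1/40$, and the law of $(P,X,P'')$ is at most $40$ times that of $(P,X,P')$. Outside an event of probability $1/40+40/1600=1/20$, we therefore have
$$\|P-P''\|_F\le R(P)+R(P'')\le2R(P).$$

We remove the prior by the usual compactness argument [8]. The space $\mathcal A=[-\infty,\infty]^F$ is compact and metrizable. Markov kernels $\kappa$ from $\Omega^n$ to $\mathcal A$, modulo $\nu^n$-null sets, correspond to positive unital linear maps $C(\mathcal A)\to L_\infty(\nu^n)$. They form a convex set that is compact for pointwise weak-$*$ convergence.

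The box $B_P=\{a:|a_f-Pf|\le2R(P)\text{ for all }f\}$ is closed. Hence
$$s_P(\kappa)=\int\kappa(x,B_P)\,dP^n(x)$$
is affine and upper semicontinuous in $\kappa$. We have shown that every finite convex combination of the $s_P$ takes a value at least $0.95$. By finite-dimensional separation, the closed sets $\{s_P\ge0.95-\gamma\}$, for $P\in\mathcal P$ and $\gamma>0$, have the finite intersection property. So one kernel $\kappa$ satisfies $s_P(\kappa)\ge0.95$ for all $P$.

Let $\hat Pf$ be the lower median of the $f$-marginal of $\kappa(X,\cdot)$, replaced by $0$ if it is infinite. By Markov's inequality, $\kappa(X,B_P)>1/2$ with $P^n$-probability at least $0.9$. On that event $\hat P\in B_P$. ∎

### 2.2 A posterior pair knows little about one observation

Let $X_{-j}$ be the sample without $X_j$, and put $D_j=m_n(X)/m_{n-1}(X_{-j})$. This is the conditional density of $X_j$ given $X_{-j}$, evaluated at $X_j$.

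**Lemma 5.** (i) For every $\varepsilon>0$, $\Pr(D_j<\varepsilon)\le\varepsilon$.

(ii) For each pair $(P,P')$ let $h_{P,P'}\ge0$ satisfy $Ph_{P,P'}\le1$. Then for every $L>0$,
$$\mathbb E\big[h_{P,P'}(X_j)\,\mathbf 1\{p'(X_j)\le LD_j\}\big]\le L.$$

*Proof.* Every probability density $\bar p$ satisfies $\int\bar p\,\mathbf 1\{\bar p<\varepsilon\}\,d\nu\le\varepsilon$. Conditioning on $X_{-j}$ gives (i).

On the event in (ii) we have $p'(x_j)/m_n(x)\le L/m_{n-1}(x_{-j})$. By (3), the expectation is at most
$$L\sum_{P,P'}\int\frac{\pi(P)\pi(P')\prod_{i\ne j}p(x_i)p'(x_i)}{m_{n-1}(x_{-j})}\,\big(Ph_{P,P'}\big)\,d\nu^{n-1}(x_{-j}).$$
The fraction is the probability density (3) for $n-1$ observations, so this is at most $L$. ∎

### 2.3 Truncation

The next lemma is the truncation of [12], raised by a factor $A$. The gain of $\log A$ in (ii) produces the logarithms in Theorem 1. Put
$$b_P(\varepsilon)=\min\Big\{\sigma(P)\sqrt\varepsilon,\ \varepsilon\sup_{f\in F}\|f\|_\infty\Big\}.$$

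**Lemma 6.** Let $w=w(P)<\infty$, $A\ge2$ and $0<\varepsilon\le1$. There are decompositions $f=f^\flat+f^\sharp$, depending on $P$, $A$ and $n$, with the following properties when $X\sim P^n$.

(i) $P|f^\sharp|\le Cw/(A\sqrt n)$ for all $f\in F$.

(ii) $\mathbb E\operatorname{Rad}_{[n]}(F^\flat)\le C\frac{A}{\log A}\,w\sqrt n$, where $F^\flat=\{f^\flat:f\in F\}$.

(iii) There is $U=U(X)\ge0$ with $\mathbb EU\le C\frac A{\log A}\frac w{\sqrt n}$ such that, for all $f\in F$ and all $E\subset[n]$,
$$\Big|Pf-\frac1n\sum_{j\notin E}f(X_j)\Big|\le U+\Big(1+\frac{|E|}{n\varepsilon}\Big)b_P(\varepsilon)+\frac1n\sum_{j\notin E}|f^\sharp(X_j)|.$$

*Proof.* Take a link $\Delta$ at level $s$ in (1), with $L_2(P)$ norm $\delta$. Links with $\delta=0$ can be discarded. Put $\tau=A\sqrt n\,\delta\,2^{-s/2}$ and $\Delta^\flat=\Delta\mathbf 1\{|\Delta|\le\tau\}$. Define $f^\flat=\sum_s(\Delta_sf)^\flat$, which converges absolutely $P$-almost everywhere, and set $f^\flat=0$ elsewhere. Let $f^\sharp=f-f^\flat$. Since
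$$P|\Delta-\Delta^\flat|\le\frac{\delta^2}\tau=\frac{2^{s/2}\delta}{A\sqrt n},$$
(i) follows from (1).

Let $\lambda=2\log A/\tau$. Then
$$P\cosh(\lambda\Delta^\flat)\le1+\frac{\delta^2}{\tau^2}e^{\lambda\tau}=1+\frac{2^s}n.$$
So, outside an event of probability $2e^{(1-u)2^s}$,
$$\Big|\sum_j\xi_j\Delta^\flat(X_j)\Big|\le\frac{u2^s}\lambda=\frac{uA\sqrt n}{2\log A}\,2^{s/2}\delta .$$
For $u\ge4$, the union of these events over all links has probability at most $\sum_s2e^{(3-u)2^s}\le Ce^{-u}$. Summing along chains and integrating in $u$ gives (ii).

For (iii), write
$$Pf-\frac1n\sum_{j\notin E}f(X_j)=(P-P_n)f^\flat+Pf^\sharp+\frac1n\sum_{j\in E}f^\flat(X_j)-\frac1n\sum_{j\notin E}f^\sharp(X_j).$$
Let $t=b_P(\varepsilon)/\varepsilon$ and $\psi(y)=(|y|-t)_+$. Then $P\psi(f)\le b_P(\varepsilon)$. Indeed, either $\psi(f)=0$ almost everywhere, or $t=\sigma(P)/\sqrt\varepsilon>0$ and $\psi(f)\le f^2/t$. Hence
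$$\frac1n\sum_{j\in E}|f^\flat(X_j)|\le\frac{t|E|}n+P_n\psi(f^\flat)\le\frac{t|E|}n+|(P_n-P)\psi(f^\flat)|+P|f^\sharp|+b_P(\varepsilon).$$
So the inequality in (iii) holds with
$$U=\sup_f|(P_n-P)f^\flat|+\sup_f|(P_n-P)\psi(f^\flat)|+2\sup_fP|f^\sharp|.$$
The bound on $\mathbb EU$ follows from (i), (ii), symmetrization and contraction. ∎

### 2.4 The common reduction

Fix a function $R$, parameters $A,L,\varepsilon$, and a finitely supported prior. For each unordered pair $\{P,P'\}$ choose $f\in F$ with $|Pf-P'f|>R(P)+R(P')$ if there is one. Otherwise choose $f$ arbitrarily. Put
$$E=\{j:D_j<\varepsilon\},\qquad T=\frac1n\sum_{j\notin E}f(X_j).$$
Exchanging $P$ and $P'$ changes neither $f$, nor $T$, nor the law (3). By the triangle inequality, the hypothesis of Lemma 4 follows from
$$\Pr\Big(|Pf-T|>\tfrac12\big(R(P)+R(P')\big)\Big)\le1/3200.\tag{4}$$

Below, "with high probability" means outside an event of probability $10^{-5}$. Each proof uses fewer than ten such events. The decomposition $f=f^\flat+f^\sharp$ is always the one belonging to $P$.

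Lemma 5(i) gives $\mathbb E|E|\le n\varepsilon$. Apply Markov's inequality to $|E|$, and to $U$ conditionally on $P$. By Lemma 6(iii), with high probability,
$$|Pf-T|\le C\frac A{\log A}\frac{w(P)}{\sqrt n}+Cb_P(\varepsilon)+\frac1n\sum_{j\notin E}|f^\sharp(X_j)|.\tag{5}$$

The function $f^\sharp$ is determined by $(P,P')$. Apply Lemma 5(ii) to $|f^\sharp|$ divided by the bound in Lemma 6(i), and use Markov's inequality. With high probability,
$$\frac1n\sum_{j:\ p'(X_j)\le LD_j}|f^\sharp(X_j)|\le C\,\frac LA\,\frac{w(P)}{\sqrt n}.\tag{6}$$
If $w(P)=0$, the left side vanishes almost surely, so no division is needed.

## 3. Proof of Theorem 1(a)

Let $\mathcal P$ consist of the laws with density at most $K$ and $w(P)<\infty$. For $0<\varepsilon\le1$ take
$$L=K/\varepsilon,\qquad A=2\sqrt{L\log L}.$$
If $j\notin E$, then $p'(X_j)\le K\le LD_j$. So (6) bounds the last term of (5). Both $A/\log A$ and $L/A$ are at most $C\sqrt{L/\log L}$. Therefore (4) holds with
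$$R(P)=C\Big(w(P)\sqrt{\frac L{n\log L}}+b_P(\varepsilon)\Big),$$
and Lemma 4 provides an estimator with error at most $2R(P)$.

If $\varepsilon\le r^{1/3}$, then $\log L\ge\frac13\log n$, so $L/(n\log L)\le3r/\varepsilon$. The choice $\varepsilon=r^{1/2}$ gives $R(P)\le Cw(P)r^{1/4}$. If $F$ is bounded by $1$, the choice $\varepsilon=r^{1/3}$ gives $R(P)\le C(1+w(P))r^{1/3}$. ∎

## 4. The upper bound in Theorem 2

Now $|\Omega|=d$. Write $\lambda_x=nP\{x\}$, and let $N_x$ be the number of observations equal to $x$.

Observations at heavy atoms of $P'$ need not be covered by (6). We will show that they form a subsample with a small Rademacher average. The next lemma controls every such subsample, however it was selected. Its proof is a sample compression argument in the spirit of [10].

**Lemma 7.** Fix $P$, and let $H$ be a countable class of nonnegative functions with $nPh\le B$ for all $h\in H$. With high probability, simultaneously for all $S\subset[n]$ and $h\in H$,
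$$\sum_{j\in S}h(X_j)\le C\log^2d\,\big(B+\operatorname{Rad}_S(H)\big).$$

*Proof.* We may assume $B>0$. Let $\eta=10^{-6}$ and
$$V=\{2^iB/d:\ i\ge0,\ 2^i\le d^2/\eta\},$$
so that $|V|\le C\log d$. For $v\in V$ let $G_v=\{\min(h/v,1):h\in H\}$. For each nonempty $Y\subset\Omega$ on which some member of $G_v$ is identically $1$, fix one such member $g_{v,Y}$. This choice does not depend on the sample. Put $g_{v,\varnothing}=0$.

Let $u=C\log d\ge1$, with $C$ large. With probability at least $1-3\eta$, all of the following hold.

1. Every observed point $x$ has $\lambda_x\ge\eta/d$.
2. $N_x\le2\lambda_x+u$ for every $x$.
3. $\sum_{j\le n}g_{v,Y}(X_j)\le2B/v+u|Y|$ whenever $g_{v,Y}$ is defined.

Indeed, the first fails with probability at most $\eta$. By (2), the second fails with probability at most $de^{-u}$, and the third with probability at most $|V|\sum_{k\ge1}d^ke^{-uk}$.

Fix a sample with these properties, and fix $S$, $h$ and $v$. Let $S_v=\{j\in S:h(X_j)\ge v\}$. Form $J\subset S_v$ by keeping each index independently with probability $\gamma=1/(2u)$. Let $Y=\{X_j:j\in J\}$. The function $g_{v,Y}$ is defined and equals $1$ on $Y$, so
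$$|J|\le\gamma\sum_{j\in S_v}g_{v,Y}(X_j)+\sup_{g\in G_v}\Big|\sum_{j\in S_v}(\mathbf 1\{j\in J\}-\gamma)g(X_j)\Big|.$$
Take expectations over $J$. By symmetrization and contraction, the supremum has mean at most $4\operatorname{Rad}_S(H)/v$. Property 3 and $|Y|\le|J|$ then give
$$\gamma|S_v|\le\gamma\big(2B/v+u\gamma|S_v|\big)+4\operatorname{Rad}_S(H)/v.$$
Since $u\gamma=1/2$,
$$v|S_v|\le4B+16u\operatorname{Rad}_S(H).\tag{7}$$

We now sum $h(X_j)$ over $j\in S$. By property 2, the observations at points with $\lambda_x\ge1$ contribute at most $(2+u)B$. There are at most $(2+u)d$ other observations, and those among them with $h(X_j)<B/d$ contribute at most $(2+u)B$.

By property 1 and $\lambda_xh(x)\le B$, every remaining observation has $B/d\le h(X_j)\le Bd/\eta$. So it satisfies $v\le h(X_j)<2v$ for some $v\in V$. These observations contribute at most $\sum_{v\in V}2v|S_v|$, and (7) finishes the proof. ∎

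*Proof of the upper bound.* The estimator $0$ has error at most $2w(P)$, so $\Gamma(n,d)\le2\sqrt n$. Put $\rho=d^{1/6}\ge2$. We may assume $n>\rho^2$.

Let $\nu$ be uniform, let $\mathcal P=\{P:w(P)<\infty\}$, and use §2.4 with
$$A=\rho,\qquad L=\rho^2,\qquad\varepsilon=\rho^2/n.$$
Write $\lambda'_x=nP'\{x\}$ and $S=\{j:\lambda'_{X_j}>\rho^{-2}\}$. If $j\notin E\cup S$, then
$$p'(X_j)=\frac{d\,\lambda'_{X_j}}n\le\frac{\rho^4}n=L\varepsilon\le LD_j.$$
By (5) and (6), with high probability,
$$|Pf-T|\le C\rho\,\frac{w(P)}{\sqrt n}+\frac1n\sum_{j\in S}|f^\sharp(X_j)|.\tag{8}$$

Conditionally on $P$, apply Lemma 7 to $H=\{|f^\sharp|:f\in F\}$ with $B=C\sqrt n\,w(P)/\rho$. The lemma is uniform in $S$, so it applies to our set. By contraction,
$$\operatorname{Rad}_S(H)\le2\operatorname{Rad}_S(F)+2\operatorname{Rad}_{[n]}(F^\flat).$$
By Lemma 6(ii), the last term is at most $C\rho\sqrt n\,w(P)$ with high probability.

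To bound $\operatorname{Rad}_S(F)$, condition instead on $P'$. By the symmetry of (3), $X$ is then an independent sample from $P'$. By (2), with high probability $N_x\le2\lambda'_x+C\log d$ for all $x$. On that event, $N_x\le C\rho^2(\log d)\lambda'_x$ whenever $\lambda'_x>\rho^{-2}$. Let $g_x$ be independent standard Gaussians. Gaussian comparison and contraction give
$$\operatorname{Rad}_S(F)\le C\,\mathbb E_g\sup_{f\in F}\Big|\sum_{x:\,\lambda'_x>\rho^{-2}}\sqrt{N_x}\,g_xf(x)\Big|\le C\rho\sqrt{n\log d}\;w(P').$$

Inserting these bounds in (8) proves (4) with $R(P)=C\rho(\log d)^{5/2}w(P)/\sqrt n$. Lemma 4 completes the proof. ∎

## 5. The lower bounds in Theorems 1 and 2

**Lemma 8.** Let $q\ge16$ be a power of $2$, let $k\ge1$ be an integer, and put $M=q\lceil k\log q\rceil$. Let $0<\theta\le1$ satisfy $n\theta\le k/10$. On $\{0\}\cup([M]\times\mathbb F_q)$ there is a finite family of $M$-point sets $A_z$, not containing $0$, with the following properties. Put $F=\{\mathbf 1_{A_z}\}$ and
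$$P_z=(1-\theta)\delta_0+\theta\,\mathrm{Unif}(A_z).$$
Then
$$w(P_z)\le\sqrt\theta\,\Big(1+4\sqrt{k\log q/q}\Big).\tag{9}$$
If $z$ is chosen uniformly, every estimator, even a randomized one, has error greater than $\theta/3$ with probability at least $0.8$.

*Proof.* Take a uniformly random linear map $\mathbb F_q^k\to\mathbb F_q^M$. The image of a fixed nonzero vector has a $\mathrm{Bin}(M,1/q)$ number of zeros. By (2), this number exceeds $3M/q$ with probability at most $e^{-M/q}\le q^{-k}$. There are $q^k-1$ nonzero vectors. So there is a $k$-dimensional linear code in which distinct words agree in at most $3M/q$ places.

For a codeword $z$ let $A_z=\{(i,z_i):i\in[M]\}$. Then $P_z(A_z)=\theta$, and $P_z(A_{z'})\le3\theta/q$ for $z'\ne z$. The Gaussian maximal inequality gives
$$w(P_z)\le\sqrt\theta+\sqrt{3\theta/q}\,\sqrt{2\log(2q^k)},$$
which implies (9).

With probability at least $0.9$, fewer than $k$ observations differ from $0$. The posterior of $z$ is then uniform on an affine space of positive dimension, which has at least $q$ elements. For $z\ne z'$ we have $\|P_z-P_{z'}\|_F\ge\theta(1-3/q)>2\theta/3$. So at most one of these laws is within $\theta/3$ of the estimate. The probability of failure is at least $0.9(1-1/q)>0.8$. ∎

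We may replace each point of this space by a fixed law on its own interval, the intervals being disjoint. This only adds randomness that is independent of $z$, so the lemma still holds. We also note that if $k=\lceil10n\theta\rceil$, then (9) gives
$$w(P_z)^2\le C\theta+Cn\theta^2\,\frac{\log q}q.\tag{10}$$

**Proof of Theorem 1(b).** Replace $0$ by the uniform law on $[\frac12,1]$. Replace the other points by uniform laws on $Mq$ equal subintervals of $[0,\frac12)$. Take $\theta=K/(2q)$ and $k=\lceil10n\theta\rceil$. All the densities are then at most $\max(2,2\theta q)=K$.

For the first claim, choose $q$ with $16\le q/\sqrt{Kn\log n}<32$. Then $\theta\asymp\sqrt r$ and $\log q\le C\log n$, so (10) gives $w(P_z)\le C\sqrt\theta$. Divide the class by this bound. Now $w(P_z)\le1$, and the error is at least $c\sqrt\theta\ge c'r^{1/4}$.

For the second claim, choose $q$ with $Q\le q\,r^{1/3}/K<2Q$, where $Q\ge16$ is a constant. Then $r^{1/3}/(4Q)<\theta\le r^{1/3}/(2Q)$. Since $1/q=2\theta/K$, (10) gives
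$$w(P_z)^2\le\frac CQ+\frac{C\log q}{Q^3\log n}.$$
As $\log q\le\log(2Q)+C\log n$, this is at most $1$ for a large absolute $Q$. The error is at least $\theta/3\ge c\,r^{1/3}$. ∎

**Proof of Theorem 1(c).** Choose increasing integers $n_j\ge16^3$ with $a_{n_j}\le4^{-j}/6$. Let $q_j$ be the power of $2$ with $1\le q_j/(n_j\log n_j)^{1/3}<2$. Put
$$\theta_j=4^{-j}/q_j,\qquad k_j=\lceil10n_j\theta_j\rceil.$$

For each $j\ge1$, apply Lemma 8 with these parameters. Represent its nonzero points by equal subintervals of $[2^{-j-1},2^{-j})$, each carrying a symmetric triangular density. Let $F_j$ be the resulting finite class, and let $F=\bigcup_jF_j$.

A sequence $z=(z^{(j)})$ of codewords defines a law $P_z$. It gives mass $\theta_j$ to block $j$ as in the lemma, and puts the remaining mass on $[\frac12,1]$ with a triangular density. On block $j$ the density is at most $2\cdot2^{j+1}\theta_jq_j=2^{2-j}$. So the density is continuous on $[0,1]$ and at most $4$.

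By (10), $\mathbb E\max_{f\in F_j}|Z_{P_z}(f)|\le C2^{-j}$. Hence, along any enumeration of $F$, we have $f\to0$ in $L_2(P_z)$ and $Z_{P_z}(f)\to0$ almost surely. The paths are therefore continuous on the compact set $F\cup\{0\}$. In particular they are bounded and uniformly continuous.

Choose the codewords independently and uniformly. Conditionally on all except $z^{(j)}$, Lemma 8 applies at sample size $n_j$. Thus, on average over $z$, the error exceeds
$$\theta_j/3\ge a_{n_j}(n_j\log n_j)^{-1/3}$$
with probability at least $0.8$. By the reverse Fatou lemma, there is one $z$ for which the upper limit of these probabilities, as $j\to\infty$, is at least $0.8$. ∎

**Proof of the lower bound in Theorem 2.** Let $q$ be the largest power of $2$ with $q^3+1\le d$. Take $k=\min(n,\lfloor q/\log q\rfloor)$ and $\theta=k/(10n)$. The space in Lemma 8 has at most $q^3+1$ points, and $w(P_z)\le5\sqrt\theta$. Therefore
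$$\Gamma(n,d)\ge\frac{\sqrt n\,\theta/3}{5\sqrt\theta}=c\sqrt k.\qquad∎$$

## 6. Proof of Theorem 3

### The lower bound

Let $q$ be a power of $2$, and let $1\le j<m$ be integers with $q^m\le d$. It suffices to construct a seminorm on $\mathbb R^{q^m}$. We can then pad the observations with independent standard Gaussians, and add an arbitrarily small multiple of the Euclidean norm $|\cdot|$.

**The seminorm.** Let $s$ be an integer with $1\le s\le q/16$. Let $\mathcal C$ be the space of polynomials over $\mathbb F_q$ in $m$ variables of total degree at most $s$ (the Reed–Muller code). Its dimension is $k=\binom{s+m}m$. Fix a nontrivial additive character $\chi:\mathbb F_q\to\{\pm1\}$. Define unit vectors and a seminorm by
$$u_z=q^{-m/2}\big(\chi(z(x))\big)_{x\in\mathbb F_q^m},\qquad\|y\|=\max_{z\in\mathcal C}|\langle y,u_z\rangle|.$$
Since $|\mathcal C|=q^k$, we have $\mathbb E\|g\|\le2\sqrt{k\log q}$.

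**The laws.** Let $S$ be the zero set of a uniformly random affine map $\mathbb F_q^m\to\mathbb F_q^{m-j}$. The events $\{x\in S\}$ are pairwise independent, and each has probability $\theta=q^{j-m}$. For $z\in\mathcal C$, the random vector
$$X=\frac1{\sqrt{\theta(1-\theta)}}\big(\chi(z(x))\,\mathbf 1_S(x)\big)_{x\in\mathbb F_q^m}$$
therefore has covariance exactly $I$. Its mean is $Ru_z$, where $R=\sqrt{q^m\theta/(1-\theta)}\ge q^{j/2}$.

**The sample does not determine $z$.** Assume
$$k\ge20\,n\,(s+1)^j.\tag{11}$$
Choose $z$ uniformly. Reveal the sets $S_1,\dots,S_n$ and the values of $z$ on them, which together determine the sample.

Restriction of $\mathcal C$ to an affine subspace of dimension $i$ has rank at most $(s+1)^i$. Since $s+1\le q$, restriction to $S$ has rank at most $(s+1)^j(1+|S|/q^j)$. This bound has mean $2(s+1)^j$. By (11) and Markov's inequality, with probability at least $0.9$ the $n$ restrictions have total rank less than $k$.

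On that event choose a nonzero $\varphi\in\mathcal C$ that vanishes on all the $S_i$, as a function of these sets only. Reveal also the coset $z+\mathbb F_q\varphi$. Then $z$ is uniform on this coset. Write $v_a$, $a\in\mathbb F_q$, for the corresponding vectors $u_z$.

The vector $\sum_av_a$ vanishes at every coordinate $x$ with $\varphi(x)\ne0$. By the Schwartz–Zippel lemma, $\varphi$ vanishes on at most a fraction $s/q\le1/16$ of the points. So $|\sum_av_a|\le q/4$.

Given an estimate $\hat\mu$, let $B=\{a:\|\hat\mu-Rv_a\|\le R/4\}$. For $a,a'\in B$ we have
$$1-\langle v_a,v_{a'}\rangle\le\|v_a-v_{a'}\|\le\tfrac12.$$
Hence
$$\frac{|B|}{\sqrt2}\le\Big|\sum_{a\in B}v_a\Big|\le\frac q4+(q-|B|),$$
which gives $|B|<3q/4$. So the error exceeds $R/4$ with probability at least $0.9/4>0.1$. It follows that
$$\Lambda(n,d)^2\ge\frac{c\,q^j\,n}{k\log q}.\tag{12}$$

**Parameters.** Fix $j$ and $m$ such that $\beta=j/m<1-\alpha$. Let $q$ be the largest power of $2$ with $q^m\le d$. Take $s=\lceil C_mn^{1/(m-j)}\rceil$, where $C_m$ depends only on $m$ and is large enough for (11). This is possible because $k\ge s^m/m!$.

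Since $n\le d^\alpha$ and $\alpha/(m-j)<1/m$, we have $s\le q/16$ for large $d$. Also $k\le C_m'n^{1/(1-\beta)}$. Thus (12) gives
$$\Lambda(n,d)^2\ge c_m\,\frac{d^{\,\beta-\alpha\beta/(1-\beta)}}{\log d}.$$
As the rational number $\beta$ tends to $1-\sqrt\alpha$, the exponent tends to $(1-\sqrt\alpha)^2$. ∎

### The upper bound

Let $T$ be a countable dense subset of the dual unit ball, and put $w=\mathbb E\|g\|$. Apply (1) to the linear functionals in $T$ under the standard Gaussian law. This gives $t=\sum_s\Delta_st$ with $\sum_s2^{s/2}|\Delta_st|\le Cw$.

Recall that for a real random variable of variance $v$, the median of means with $b\le n$ blocks has error at most $C\sqrt{vb/n}$ with probability at least $1-e^{-b/8}$. For each $s$ with $64\cdot2^s\le n$, estimate $\langle\Delta_st,\mu\rangle$ in this way with $b=64\cdot2^s$. By a union bound, with probability at least $0.95$ these errors sum to at most $Cw/\sqrt n$ for every $t\in T$.

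The sum of the remaining links has Euclidean length at most $Cw/\sqrt n$. Estimate its inner product with $\mu$ using the sample mean. The Euclidean error of the sample mean is at most $\sqrt{20d/n}$ with probability at least $0.95$.

We obtain numbers $\Psi(t)$ such that, with probability at least $0.9$,
$$\sup_{t\in T}|\Psi(t)-\langle t,\mu\rangle|\le C\big(1+\sqrt{d/n}\big)\frac w{\sqrt n}.$$
Let $\hat\mu$ be the first point of a fixed dense sequence that minimizes $\sup_t|\Psi(t)-\langle t,\cdot\rangle|$ to within $w/\sqrt n$. The triangle inequality completes the proof. ∎
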